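\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathrm e}
\newcommand{\D}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Q}{\mathcal Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\GS}[1]{\mathcal G_{\mathcal S}^{(#1)}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}

\begin{document}

\title[Amplitude equations for interacting pulses]{A short justification of the
amplitude equations for interacting pulses in the nonlinear Schr\"odinger
equation with periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

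\begin{abstract}
We give a short proof of the theorem of Giannoulis, Mielke and Sparber on the
interaction of modulated pulses in the semiclassical cubic Schr\"odinger
equation with periodic potential. Each term of the two-scale expansion is a
finite sum of products of a slow and a fast factor, and both factors are bounded
multipliers of the scaled Sobolev space. This makes mixed Sobolev spaces and
Moser-type estimates unnecessary. The argument also gives the exact regularity
of the amplitudes under which the theorem holds, which corrects the original
hypothesis.
\end{abstract}

\maketitle

\section{Introduction and main result}

We are concerned with the limit $\e\to0$ for the cubic Schr\"odinger equation
\begin{equation}\label{nls}
\I\e\partial_tu^\e=H^\e u^\e+\e\NN(u^\e),\qquad
H^\e=-\frac{\e^2}2\Delta+V_\Gamma\Big(\frac x\e\Big),\qquad
\NN(u)=\kappa|u|^2u .
\end{equation}
Here $x\in\R^d$, $\kappa\in\R$, and the real potential $V_\Gamma$ is periodic
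with respect to a lattice $\Gamma\subset\R^d$. It is taken to be smooth, as in
\cite{GMS}, until Section~\ref{rough}.

Giannoulis, Mielke and Sparber \cite{GMS} studied solutions which are, to leading
order, sums of modulated Bloch waves,
\[
u^\e(t,x)\sim\sum_{m=1}^Ma_m(t,x)\,\chi_m\Big(\frac x\e\Big)
\E^{\I(k_m\cdot x-E_{\ell_m}(k_m)t)/\e}.
\]
The amplitudes obey the \emph{four-wave interaction} system
\begin{equation}\label{amp}
\I(\partial_t+\vartheta_m\cdot\nabla_x)a_m
=\sum_{\sigma_p-\sigma_q+\sigma_r=\sigma_m}\kappa_{(p,q,r,m)}\,a_p\ol a_qa_r,
\qquad m=1,\dots,M,
\end{equation}
in the notation of Section~\ref{modes}. Adding correctors up to order $\e^{N-1}$
gives an approximate solution $u^\e_{N-1}$, and errors are measured by
\[
\|f\|_{H^s_\e}^2=\int_{\R^d}\jp{\e\xi}^{2s}|\widehat f(\xi)|^2\D\xi,
\qquad \jp\xi=(1+|\xi|^2)^{1/2}.
\]
Let $s>d/2$ and $d/2<\beta\le N$, and let the modes form a \emph{closed system}
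of order $2N+1$. The main result of \cite{GMS}, Theorem~4.5, says that if
$u^\e-u^\e_{N-1}$ is $\OO(\e^\beta)$ in $H^s_\e$ at $t=0$, then it stays so on
every compact time interval on which the amplitudes exist in $H^S(\R^d)$. We
prove this, in Theorem~\ref{main}, under the condition
\begin{equation}\label{reg}
S\ge\max\{2\beta,\ s+2N-2\}.
\end{equation}

The condition in \cite{GMS} is $S>N+s+d/2$, or $S\ge N+s+1$ if $d=1$. It implies
\eqref{reg} when $N\le\min\{d,\,d/2+2\}$, and so for the smallest admissible $N$
in every dimension. For larger $N$ it can be too weak, because each corrector
costs two derivatives, and not one as asserted in \cite[(4.3)]{GMS}. For
instance, the printed statement fails for $d=s=1$, $N=4$, $S=6$. In fact we show
that the conclusion is false whenever $S\ge s$ violates \eqref{reg}. Thus we
obtain \cite[Theorem~4.5]{GMS} for all parameters $(d,s,S,N,\beta)$ for which it
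is true.

The proof in \cite{GMS} places the correctors in mixed Sobolev spaces in $(x,y)$,
restricts them to $y=x/\e$, bounds their scaled derivatives in $L^\infty$, and
applies a Moser-type lemma. We replace these steps by two observations. First,
\emph{the variables separate}: every corrector is a finite sum of products
$b(t,x)\psi(t/\e,x/\e)$, and both factors multiply $H^s_\e$ boundedly. The
nonlinear estimates then consist of multiplying out a cubic polynomial. Second,
\emph{the last corrector need not enter the nonlinearity}. We compare $\NN(u^\e)$
directly with $\NN(u^\e_{N-1})$. The term of order $\e^N$ is used only in the
linear part, where it can be cut off in frequency without commutators.

The expansion itself, the bound on the linear propagator and the final use of
Gronwall's lemma are those of \cite{GMS}, which builds on \cite{BLP,CMS}. The
scheme based on the Moser-type lemma is still in use, see \cite{Da}. Solving a
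hierarchy by a projection and a partial inverse is customary in geometric optics
\cite{Ra}, and treating the approximation as a multiplier is a familiar device in
modulation theory \cite{SU}. Leading-order results with uniform error bounds have
been obtained by working in $L^1$ on the Fourier or Bloch side, in \cite{CDS} for
$V_\Gamma=0$ and in \cite{DH,DW} for carrier waves with a common frequency. They
do not give the higher-order estimate in $H^s_\e$. A cut-off of the amplitudes at
frequency $\e^{-1/2}$ already appears in \cite{DH}.

Section~\ref{modes} introduces mode systems and the slow and fast factors. The
correctors are constructed in Section~\ref{derive}, and Section~\ref{just}
contains the theorem and its proof. Section~\ref{rough} extends it to potentials
of finite regularity, and Appendix~\ref{sharp} shows that \eqref{reg} is
necessary. No result of \cite{GMS} is assumed.

\section{Mode systems and profiles}\label{modes}

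\subsection{Bloch waves and closed mode systems}

Let $\Y=\R^d/\Gamma$ and $\mathcal B=\R^d/\Gamma^*$, where $\Gamma^*$ is the dual
lattice. The operator $H_\Gamma(k)=\frac12(-\I\nabla_y+k)^2+V_\Gamma$ is
self-adjoint on $L^2(\Y)$, with domain $H^2(\Y)$ and compact resolvent
\cite[Section~XIII.16]{RS}. Its eigenvalues $E_1(k)\le E_2(k)\le\dots$ depend
only on the class of $k$ in $\mathcal B$. Let
$\mathcal G\subset\mathcal B\times\R$ be the set of all points $(k,E_\ell(k))$.

Fix a set $\mathcal S=\{(k_m,\ell_m):m=1,\dots,M\}$ of distinct \emph{modes}. As
in \cite{GMS}, the eigenvalues $E_{\ell_m}(k_m)$ are assumed to be simple. The
points $\sigma_m=(k_m,E_{\ell_m}(k_m))$ are then distinct. With normalized
eigenfunctions $\chi_m$, first-order perturbation theory gives the group velocities
\begin{equation}\label{vel}
\vartheta_m=\nabla_kE_{\ell_m}(k_m)
=\jp{\chi_m,(-\I\nabla_y+k_m)\chi_m}_{L^2(\Y)}.
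\end{equation}

\begin{definition}
For odd $\Lambda$, let $\GS\Lambda\subset\mathcal B\times\R$ be the set of
alternating sums $\sigma_{m_1}-\sigma_{m_2}+\dots+\sigma_{m_\Lambda}$. The system
$\mathcal S$ is \emph{closed of order $\Lambda$} if
$\GS\Lambda\cap\mathcal G=\{\sigma_1,\dots,\sigma_M\}$.
\end{definition}

The sets $\GS\Lambda$ increase with $\Lambda$. Until the appendix, $\mathcal S$ is
closed of order $2N+1$, and $s>d/2$, $d/2<\beta\le N$ and \eqref{reg} hold. In
particular $S\ge s$ and $S\ge N$.

\subsection{Fast factors}

For $\sigma=(k,E)\in\mathcal B\times\R$, let $\Q_\sigma$ consist of the functions
$\phi(y)\E^{\I(k\cdot y-E\tau)}$ with $\phi\in C^\infty(\Y)$. We call $\sigma$
their \emph{frequency}. The algebraic direct sum $\Q=\bigoplus_\sigma\Q_\sigma$ is
closed under differentiation, which preserves frequencies, under products, which
add them, and under conjugation, which reverses them. The operator
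\[
L_0=\I\partial_\tau+\tfrac12\Delta_y-V_\Gamma(y)
\]
acts on $\Q_\sigma$ as $E-H_\Gamma(k)$ acts on $\phi$. On each $\Q_\sigma$, let
$P$ be the $L^2(\Y)$-orthogonal projection onto the kernel of $L_0$. Let $R$ be
zero on this kernel and the inverse of $L_0$ on its orthogonal complement. By
elliptic regularity $P$ and $R$ preserve $\Q_\sigma$, and
\[
L_0R=1-P,\qquad PL_0=PR=0 .
\]
Put $\psi_m=\chi_m(y)\E^{\I(k_m\cdot y-E_{\ell_m}(k_m)\tau)}$. Closedness is used
only in the following form:
\begin{equation}\label{closed}
P\,\Q_\sigma\subset\operatorname{span}\{\psi_1,\dots,\psi_M\}
\qquad\text{for }\sigma\in\GS{2N+1}.
\end{equation}
The coupling constants in \eqref{amp} are
$\kappa_{(p,q,r,m)}=\kappa\int_\Y\psi_p\ol\psi_q\psi_r\ol\psi_m\D y$. For a
resonant quadruple the integrand is periodic in $y$ and independent of $\tau$.

\subsection{Slow factors}

We need one nonlinear inequality, the classical product rule in Sobolev spaces,
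cf.\ \cite[Theorem~8.3.1]{Ho}.

\begin{lemma}\label{prod}
Let $r>d/2$ and $w_1,w_2\ge0$ with $w_1+w_2\le2r$. Then multiplication is
continuous from $H^{r-w_1}(\R^d)\times H^{r-w_2}(\R^d)$ to $H^{r-w_1-w_2}(\R^d)$.
\end{lemma}

\begin{proof}
By duality, we have to bound the integral of
$\prod_{j=1}^3\jp{\xi_j}^{e_j}|f_j(\xi_j)|$ over $\xi_1+\xi_2+\xi_3=0$ by
$C\prod_j\|f_j\|_{L^2}$, where $e=(w_1-r,\,w_2-r,\,r-w_1-w_2)$. The two largest
$\jp{\xi_j}$ are comparable, any two of the $e_j$ have non-positive sum, and all
three add up to $-r$. Hence $\prod_j\jp{\xi_j}^{e_j}\le C\sum_j\jp{\xi_j}^{-r}$.
Since $\|\jp\cdot^{-r}f_j\|_{L^1}\le C\|f_j\|_{L^2}$, the Cauchy--Schwarz
inequality concludes.
\end{proof}

Fix $I=[0,t_*]$. For an integer $w\ge0$, let $Z_w$ be the space of functions
which have lost $w$ derivatives:
\[
Z_w=\bigcap_{0\le j\le\max\{2N-w,0\}}C^j\big(I;H^{S-w-j}(\R^d)\big).
\]
A \emph{profile of weight $w$} is a finite sum of products $b(t,x)\psi(\tau,y)$
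with $b\in Z_w$ and $\psi\in\Q$. These profiles form a space $\PP_w$, which
increases with $w$ and is preserved by conjugation, $\nabla_y$, $\partial_\tau$,
$P$ and $R$. Moreover,
\begin{equation}\label{rules}
\nabla_x\PP_w\subset\PP_{w+1},\qquad
\partial_t\PP_w\subset\PP_{w+1}\ \ (w<2N),\qquad
\PP_w\PP_{w'}\subset\PP_{w+w'}\ \ (w+w'\le2N).
\end{equation}
The last inclusion follows from Leibniz' rule and Lemma~\ref{prod} with $r=S\ge N$.

\section{Derivation of the approximate solution}\label{derive}

For a profile $A$ we write $[A](t,x)=A(t,x,t/\e,x/\e)$. By the chain rule,
\begin{equation}\label{chain}
(\I\e\partial_t-H^\e)[A]=[(L_0+\e L_1+\e^2L_2)A],\qquad
L_1=\I\partial_t+\nabla_x\cdot\nabla_y,\quad L_2=\tfrac12\Delta_x .
\end{equation}
Inserting $\sum_n\e^n[A_n]$ into \eqref{nls} therefore leads to
\begin{equation}\label{hier}
L_0A_n=F_n:=\NN_{n-1}-L_1A_{n-1}-L_2A_{n-2},\qquad
\NN_n:=\kappa\!\!\sum_{n_1+n_2+n_3=n}\!\!A_{n_1}\ol A_{n_2}A_{n_3},
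\end{equation}
where terms with a negative index are zero. From \eqref{vel} we get
\begin{equation}\label{transp}
PL_1(b\,\psi_m)=\I(\partial_tb+\vartheta_m\cdot\nabla_xb)\,\psi_m .
\end{equation}
So $A_0=\sum_ma_m\psi_m$ satisfies $L_0A_0=0$, and by \eqref{closed} the system
\eqref{amp} says exactly that $PF_1=0$.

\begin{lemma}\label{constr}
Let $a\in C(I;H^S)^M$ solve \eqref{amp}. Then $A_0\in\PP_0$, and there are unique
profiles
\[
A_n\in\PP_{2n}\quad(1\le n<N),\qquad A_N\in\PP_{2N-1},
\]
such that for $1\le n\le N$ the profile $A_n$ has frequencies in $\GS{2n+1}$ and
solves \eqref{hier}, with $PA_n|_{t=0}=0$ for $n<N$ and $PA_N=0$.
\end{lemma}

\begin{proof}
Suppose that $a\in C^j(I;H^{S-j})$ for all $j\le J$, where $J<2N$. By Leibniz'
rule and Lemma~\ref{prod}, equation \eqref{amp} gives
$\partial_ta\in C^J(I;H^{S-J-1})$. Induction on $J$ yields $a_m\in Z_0$.

Now let $A_0,\dots,A_{n-1}$ be known, with $PF_n=0$. By \eqref{rules} we have
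$F_n\in\PP_{2n-1}$, with frequencies in $\GS{2n+1}$. By \eqref{closed}, the
solutions of \eqref{hier} with such frequencies are
\[
A_n=RF_n+\sum_mb_m(t,x)\,\psi_m .
\]
For $n=N$ we take $b=0$. For $n<N$ we must choose $b$ so that $b|_{t=0}=0$ and
$PF_{n+1}=0$. The profile $F_{n+1}$ has frequencies in $\GS{2N+1}$. It contains
$A_n$ only through $\kappa(2|A_0|^2A_n+A_0^2\ol A_n)-L_1A_n$, and for $b=0$ it has
weight $2n$. By \eqref{closed} and \eqref{transp}, the condition $PF_{n+1}=0$ is
therefore a linear system
\[
(\partial_t+\vartheta_m\cdot\nabla_x)b_m
=\sum_{l=1}^M(c_{ml}b_l+c'_{ml}\ol b_l)+g_m,
\qquad c_{ml},c'_{ml}\in Z_0,\quad g_m\in Z_{2n}.
\]
Since $S-2n\ge s$, the space $H^{S-2n}$ is an algebra, and translations act on it
isometrically. Picard iteration along the characteristics gives a unique solution
$b\in C(I;H^{S-2n})^M$ with $b|_{t=0}=0$. Reading off time derivatives from the
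equation, as we did for $a$, gives $b_m\in Z_{2n}$.
\end{proof}

The equations and normalizations in Lemma~\ref{constr} are those of
\cite[Section~3]{GMS}, where $A_n$ is called $v_n$. Hence
\[
u^\e_{N-1}=\sum_{n=0}^{N-1}\e^n[A_n]
\]
is the approximate solution considered there.

\section{Justification of the amplitude equations}\label{just}

We write $\|\cdot\|$ for the norm of $H^s_\e$, and $\OO(\e^\beta)$ refers to this
norm. All constants are independent of $\e\in(0,1)$ and $t\in I$.

\subsection{Estimates on the approximate solution}

Let $U^\e(t)=\E^{-\I tH^\e/\e}$.

\begin{lemma}\label{mult}
For $f,g,b\in H^s(\R^d)$ and $\psi\in\Q$,
\begin{gather*}
\|U^\e(t)f\|\le C\|f\|,\qquad \|[\psi]f\|\le C_\psi\|f\|,\qquad
\|gf\|\le C\e^{-d/2}\|g\|\,\|f\|,\\
\|bf\|\le C\|b\|_{H^s}\|f\|.
\end{gather*}
\end{lemma}

\begin{proof}
The dilation $f\mapsto\e^{d/2}f(\e\,\cdot)$ is an isometry from $H^s_\e$ onto
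$H^s$. It reduces the first three estimates to $\e=1$, with arbitrary $t\in\R$.
Put $H=-\frac12\Delta+V_\Gamma$. The group $\E^{-\I tH}$ preserves
$\|f\|_{L^2}+\|H^jf\|_{L^2}$, which is equivalent to the norm of $H^{2j}$. By
interpolation it is uniformly bounded on $H^s$. Next, $\psi$ has bounded
derivatives of all orders, and $H^s$ is an algebra. For the last estimate, note
that $\|f\|$ is uniformly equivalent to $\|f\|_{L^2}+\e^s\|f\|_{H^s}$, and that
$b$ multiplies both $L^2$ and $H^s$.
\end{proof}

Since $S-(2N-2)\ge s$, it follows that
\begin{equation}\label{bdd}
\|[A]\|\le C,\qquad\|[A]f\|\le C\|f\|\qquad\text{for }A\in\PP_{2N-2}.
\end{equation}
This applies to $A_0,\dots,A_{N-1}$, so the same bounds hold for $u^\e_{N-1}$.

Let $\Pi$ be the Fourier projection in $x$ onto $\{\e\jp\xi^2\le1\}$. It acts on
the slow factors of a profile and commutes with $L_0$, $L_1$ and $L_2$.

\begin{lemma}\label{cut}
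Let $A\in\PP_w$. Then
\[
\e^{w/2}[\Pi A]=\OO(\e^\beta)\ \text{ if }w\ge2N,\qquad
\e^{w/2}[(1-\Pi)A]=\OO(\e^\beta)\ \text{ if }w\le2N-2 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{mult} we may drop the fast factors. The slow ones are bounded in
$H^{S-w}$, so it suffices to bound $\e^{w/2}\jp\xi^{w-S}\jp{\e\xi}^s$ by
$C\e^\beta$ on the relevant set. Put $\eta=\e^{1/2}\jp\xi$. Then
$\jp{\e\xi}\le\jp\eta$, and $S\ge2\beta$ gives
\[
\e^{w/2}\jp\xi^{w-S}\jp{\e\xi}^s\le
\begin{cases}
C\e^\beta\eta^{w-2\beta}&\text{if }\eta\le1,\\
C\e^{\beta}\eta^{w+s-S}&\text{if }\eta>1.
\end{cases}
\]
The first exponent of $\eta$ is non-negative if $w\ge2N$. The second is
non-positive if $w\le2N-2$, by \eqref{reg}.
\end{proof}

\begin{lemma}\label{cons}
The function $v^\e=\sum_{n=0}^N\e^n[\Pi A_n]$ satisfies
\[
v^\e-u^\e_{N-1}=\OO(\e^\beta),\qquad
\rho^\e:=(\I\partial_t-\e^{-1}H^\e)v^\e-\NN(u^\e_{N-1})=\OO(\e^\beta).
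\]
\end{lemma}

\begin{proof}
We have $v^\e-u^\e_{N-1}=\e^N[\Pi A_N]-\sum_{n<N}\e^n[(1-\Pi)A_n]$, and
Lemma~\ref{cut} applies to each term. By \eqref{chain} and \eqref{hier},
\begin{equation}\label{res}
\begin{split}
\rho^\e={}&\e^N[\Pi(L_1A_N+L_2A_{N-1})]+\e^{N+1}[\Pi L_2A_N]
-\sum_{n<N}\e^n[(1-\Pi)\NN_n]\\
&-\kappa\sum_{\substack{n_1,n_2,n_3<N\\ n_1+n_2+n_3\ge N}}
\e^{n_1+n_2+n_3}[A_{n_1}][\ol A_{n_2}][A_{n_3}].
\end{split}
\end{equation}
The profiles in the first line have weights $2N$, $2N+1$ and $2n$, so
Lemma~\ref{cut} applies again. The second line is $\OO(\e^N)$ by \eqref{bdd}.
\end{proof}

\subsection{Stability of the approximation}

\begin{theorem}\label{main}
Let $d,N\in\N$, $s>d/2$, $\beta\in(d/2,N]$ and $S\ge\max\{2\beta,s+2N-2\}$. Let
$\mathcal S$ be closed of order $2N+1$, and let $a\in C([0,T);H^S(\R^d))^M$ solve
\eqref{amp}. For all $t_*\in(0,T)$ and $c>0$ there are $\e_0\in(0,1)$ and $C>0$
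with the following property. If $0<\e<\e_0$ and
\[
\|u^\e(0)-u^\e_{N-1}(0)\|_{H^s_\e}\le c\,\e^\beta,
\]
then the solution $u^\e$ of \eqref{nls} exists in $C([0,t_*];H^s(\R^d))$, is
unique in this class, and satisfies
\[
\|u^\e(t)-u^\e_{N-1}(t)\|_{H^s_\e}\le C\e^\beta\qquad\text{for }t\in[0,t_*].
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{mult} and the contraction principle, \eqref{nls} has a unique
maximal solution in $C([0,T^\e);H^s)$, whose norm is unbounded if $T^\e<\infty$.
Put $z=u^\e-u^\e_{N-1}$. Up to conjugation, $\NN(u^\e)-\NN(u^\e_{N-1})$ is a sum
of products of $z$ with two further factors, each equal to $u^\e_{N-1}$ or $z$. By
\eqref{bdd} and Lemma~\ref{mult},
\[
\|\NN(u^\e)-\NN(u^\e_{N-1})\|\le C\big(1+\e^{-d/2}\|z\|\big)^2\|z\| .
\]
For $t\in I$ with $t<T^\e$, Duhamel's formula reads
\[
(u^\e-v^\e)(t)=U^\e(t)(u^\e-v^\e)(0)
-\I\int_0^tU^\e(t-t')\big(\NN(u^\e)-\NN(u^\e_{N-1})-\rho^\e\big)(t')\D t'.
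\]
By Lemmas~\ref{mult} and~\ref{cons} there is thus a constant $C_1\ge c$ such that
\[
\|z(t)\|\le C_1\e^\beta+C_1\int_0^t\|z(t')\|\D t'
\]
as long as $\|z\|\le\e^{d/2}$ on $[0,t]$. For such $t$, Gronwall's lemma gives
$\|z(t)\|\le C\e^\beta$ with $C=C_1\E^{C_1t_*}$. Choose $\e_0$ so that
$C\e_0^{\beta-d/2}\le\frac12$. Then the continuous function $\|z\|$ starts below
$\e^{d/2}$ and cannot reach this value. Hence the bound holds on
$I\cap[0,T^\e)$, and so $T^\e>t_*$.
\end{proof}

\section{The case of rough potentials}\label{rough}

Although $V_\Gamma$ is smooth in \cite{GMS}, the theorem there lists only
$K=\max\{0,s+d/2-2\}$ bounded derivatives. We show that less is enough. The
hypothesis below follows from the one in \cite{GMS}. For $d\ge2$ the derivatives
of integer order suffice for this. For $d=1$ we read $K$ as a possibly fractional
order, as the proof of \cite[Lemma~4.1]{GMS} does.

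\begin{theorem}
Theorem~\ref{main} remains true if $V_\Gamma\in L^\infty(\Y)\cap H^{s-2}(\Y)$.
\end{theorem}

\begin{proof}
Put $\bar s=\max\{s,2\}$. We use the localization principle \cite{St},
\cite[Section~2.4.7]{Tr}: if $r\ge0$ and the $\Gamma$-translates $\zeta_\gamma$ of
some $\zeta\in C_c^\infty(\R^d)$ add up to $1$, then $\|f\|^2_{H^r}$ is equivalent
to $\sum_\gamma\|\zeta_\gamma f\|_{H^r}^2$. It shows that Lemma~\ref{prod}, with
non-negative Sobolev indices, also holds when one or both factors are periodic.
So $H^{\bar s}(\Y)$ is an algebra whose elements multiply $H^r(\R^d)$ for
$0\le r\le\bar s$.

Choose $\delta\in(0,1]$ with $\bar s-\delta>d/2$. Then $V_\Gamma$ maps
$H^{r-\delta}$ to $H^{r-2}$ for $r=\bar s$ and for $r=2$, and hence for all $r$ in
between. Gaining $\delta$ derivatives at a time, we find that $f\in H^2$ and
$f,Hf\in H^{r-2}$ imply $f\in H^r$, with equivalent norms
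\begin{equation}\label{ell}
\|f\|_{H^r}\simeq\|Hf\|_{H^{r-2}}+\|f\|_{H^{r-2}},\qquad 2\le r\le\bar s .
\end{equation}
The same holds for $H_\Gamma(k)$ on $\Y$. The group $\E^{-\I tH}$ is thus
uniformly bounded on $H^2$, by interpolation on $H^r$ for $0\le r\le2$, and by
\eqref{ell} for $0\le r\le\bar s$.

Now define $\Q$ with $\phi\in H^{\bar s}(\Y)$. The operators $L_0$ and $\nabla_y$
map it into the corresponding space with $\phi\in H^{\bar s-2}(\Y)$, and $P$ and
$R$ map that space back into $\Q$. Lemmas~\ref{constr}, \ref{mult} and~\ref{cut}
therefore keep their proofs, and the first estimate of Lemma~\ref{cut} holds in
$H^{\bar s}_\e$. In \eqref{res}, only $\e^N[\Pi\nabla_x\cdot\nabla_yA_N]$ has fast
factors outside $\Q$. To treat it, put
\[
g=\e^N[\Pi\nabla_xA_N],\qquad
h=\e\operatorname{div}g=\e^N[\Pi\nabla_x\cdot\nabla_yA_N]+2\e^{N+1}[\Pi L_2A_N].
\]
Then $\rho^\e-h=\OO(\e^\beta)$ as before. By Lemma~\ref{cut}, both $g$ and
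\[
\e\partial_tg=\e^N[\Pi\partial_\tau\nabla_xA_N]+\e^{N+1}[\Pi\nabla_x\partial_tA_N]
\]
are $\OO(\e^\beta)$ in $H^{\bar s}_\e$. Hence $h$ and $\e\partial_th$ are
$\OO(\e^\beta)$ in $H^{\bar s-2}_\e$. For $W(t)=\int_0^tU^\e(t-t')h(t')\D t'$, an
integration by parts gives
\[
\I H^\e W(t)=\e h(t)-\e U^\e(t)h(0)-\int_0^tU^\e(t-t')\,\e\partial_th(t')\D t'.
\]
So $W$ and $H^\e W$ are $\OO(\e^\beta)$ in $H^{\bar s-2}_\e$. By \eqref{ell} and
dilation, $W=\OO(\e^\beta)$ in $H^s_\e$. This is all that is needed, since
$\rho^\e$ enters the proof of Theorem~\ref{main} only through its Duhamel integral.
\end{proof}

\appendix

\section{Necessity of the regularity condition}\label{sharp}

Suppose that $s\le S<\max\{2\beta,s+2N-2\}$. Take $V_\Gamma=0$, $\kappa=0$ and the
single mode $(k_1,\ell_1)=(0,1)$. Its eigenvalue is simple, it is closed of every
order, and $\psi_1$ is a positive constant. Choose $r$ with
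$S<r<\max\{2\beta,s+2N-2\}$ and define $f$ by $\widehat f=\jp\xi^{-r-d/2}$. Then
$f\in H^S\setminus H^r$, and $a_1(t)=f$ solves \eqref{amp}.

The conditions $PF_{n+1}=0$ read $\partial_tA_n=\frac\I2\Delta A_{n-1}$, so that
\[
A_n=\frac{\psi_1}{n!}\Big(\frac{\I t\Delta}2\Big)^nf,\qquad n<N .
\]
The exact solution $u^\e=\psi_1\E^{\I\e t\Delta/2}f$ agrees with $u^\e_{N-1}$ at
$t=0$. The Fourier transform of $u^\e-u^\e_{N-1}$ is
\[
\psi_1\,\Phi\big(\e t|\xi|^2/2\big)\,\widehat f(\xi),\qquad
\Phi(\theta)=\E^{-\I\theta}-\sum_{n<N}\frac{(-\I\theta)^n}{n!}.
\]
Fix $t>0$. If $r<s+2N-2$, then $N\ge2$ and $|\Phi(\theta)|$ grows like
$\theta^{N-1}$, so the error does not belong to $H^s$. If $r<2\beta$, the
substitution $\xi=\e^{-1/2}\eta$ gives
\[
\|u^\e(t)-u^\e_{N-1}(t)\|_{L^2}^2
\ge\psi_1^2\,\e^r\int_{\R^d}\big|\Phi(t|\eta|^2/2)\big|^2\jp\eta^{-2r-d}\D\eta .
\]
The integral is positive and independent of $\e$, so the error is not
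$\OO(\e^\beta)$. In both cases the conclusion of Theorem~\ref{main} fails.

\begin{thebibliography}{99}

\bibitem{BLP} A.~Bensoussan, J.-L.~Lions and G.~Papanicolaou, \emph{Asymptotic
analysis for periodic structures}, North-Holland, 1978.

\bibitem{CDS} R.~Carles, E.~Dumas and C.~Sparber, \emph{Multiphase weakly
nonlinear geometric optics for Schr\"odinger equations}, SIAM J. Math. Anal.
\textbf{42} (2010), 489--518.

\bibitem{CMS} R.~Carles, P.~A.~Markowich and C.~Sparber, \emph{Semiclassical
asymptotics for weakly nonlinear Bloch waves}, J. Stat. Phys. \textbf{117} (2004),
343--375.

\bibitem{Da} E.~Danesi, \emph{Rigorous derivation of an effective model for
periodic Schr\"odinger equations with linear band crossing of Dirac type},
arXiv:2603.17747.

\bibitem{DH} T.~Dohnal and L.~Helfmeier, \emph{Justification of the coupled mode
asymptotics for localized wavepackets in the periodic nonlinear Schr\"odinger
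equation}, arXiv:1602.04121.

\bibitem{DW} T.~Dohnal and L.~Wahlers, \emph{Coupled mode equations and gap
solitons in higher dimensions}, arXiv:1810.04944.

\bibitem{GMS} J.~Giannoulis, A.~Mielke and C.~Sparber, \emph{Interaction of
modulated pulses in the nonlinear Schr\"odinger equation with periodic potential},
J. Differential Equations \textbf{245} (2008), 939--963. Statements and numbering
are quoted from arXiv:0705.0131.

\bibitem{Ho} L.~H\"ormander, \emph{Lectures on nonlinear hyperbolic differential
equations}, Springer, 1997.

\bibitem{Ra} J.~Rauch, \emph{Hyperbolic partial differential equations and
geometric optics}, Amer. Math. Soc., 2012.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics
IV}, Academic Press, 1978.

\bibitem{SU} G.~Schneider and H.~Uecker, \emph{Nonlinear PDEs: a dynamical systems
approach}, Amer. Math. Soc., 2017.

\bibitem{St} R.~S.~Strichartz, \emph{Multipliers on fractional Sobolev spaces},
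J. Math. Mech. \textbf{16} (1967), 1031--1060.

\bibitem{Tr} H.~Triebel, \emph{Theory of function spaces II}, Birkh\"auser, 1992.

\end{thebibliography}

\end{document}
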